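\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\biZar}{\mathrm{biZar}}
\newcommand{\Sp}{\mathrm{Sp}}
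\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\newcommand{\step}[1]{\smallskip\noindent\fbox{Step~#1}\ }

\begin{document}

\title[Ax--Schanuel with polynomial bounds]{Mixed Ax--Schanuel for the universal abelian variety with polynomial degree bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the bi-algebraic subvariety in the mixed Ax--Schanuel theorem for the universal abelian variety can be chosen with degree polynomial in the degree of the given algebraic variety. The bound is independent of heights and of fields of definition. The main step is a polynomial bound for the degree of the bi-algebraic closure of a subvariety. We deduce a polynomial form of the finiteness theorem for weakly optimal subvarieties.
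\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper makes the mixed Ax--Schanuel theorem for the universal abelian variety quantitative. That theorem, due to Gao \cite{Gao20}, accounts for each atypical intersection with the graph of the uniformization by a bi-algebraic subvariety. We bound the degree of this subvariety polynomially.

Fix a polarization type and a level at least $3$. Let $\fA_g\to\A_g$ be the corresponding universal abelian variety, and let $\bu\colon\cX\to\fA_g$ be its uniformization. The space $\cX$ is open in a quasi-projective variety $\cX^\vee$, which is homogeneous under the complex points of $P=\Q^{2g}\rtimes\Sp_{2g}$. An irreducible subvariety of $\fA_g$ is \emph{bi-algebraic} if the components of its preimage in $\cX$ are algebraic. We write $Z^{\biZar}$ for the smallest bi-algebraic subvariety containing $Z$, and $\pr\colon\cX^\vee\times\fA_g\to\fA_g$ for the projection.

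Fix projective embeddings of $\cX^\vee$ and $\fA_g$. The degree of a subvariety is the sum of the degrees of the irreducible components of its closure. In the three theorems below, $\kappa$ depends only on $g$, and $c$ depends only on $\fA_g$ and the embeddings.

\begin{thm}[mixed Ax--Schanuel with polynomial bounds]\label{ThmMain}
Let $\sB\subseteq\cX^\vee\times\fA_g$ be a closed subvariety of degree at most $d$, and let $\sZ$ be an irreducible complex analytic subset of $\sB\cap\mathrm{graph}(\bu)$. Then there is an irreducible closed subvariety $\sB'\subseteq\sB$ containing $\sZ$ such that $F=\pr(\sB')^{\biZar}$ satisfies
\[
\dim\sB'-\dim\sZ\ge\dim F,\qquad \deg\sB'\le cd^\kappa,\qquad \deg F\le cd^\kappa .
\]
Moreover $F=\bu(N(\R)^+x)$, where $x\in\cX$ and $N$ belongs to a set of at most $cd^\kappa$ subgroups of $P$ which depends only on $d$.
\end{thm}

For $\sB=\sZ^{\Zar}$ we have $\sB'=\sB$ and $F=\pr(\sZ)^{\biZar}$, so we recover the inequality of \cite[Theorem~1.1]{Gao20}. Most of the work goes into the following statement.

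\begin{thm}\label{ThmClosure}
Let $Y\subseteq\fA_g$ be an irreducible subvariety of degree at most $d$. Then
\[
\deg Y^{\biZar}\le cd^\kappa .
\]
Moreover $Y^{\biZar}=\bu(N(\R)^+x)$, where $x\in\cX$ and $N$ belongs to a set of at most $cd^\kappa$ connected $\Q$-subgroups of $P$ which depends only on $d$.
\end{thm}

The theorems of Ax \cite{Ax71,Ax72} were extended to pure Shimura varieties by Mok--Pila--Tsimerman \cite{MPT} and to variations of pure Hodge structure by Bakker--Tsimerman \cite{BT}. After Gao's work, Chiu \cite{Chiu} and Gao--Klingler \cite{GK} treated variations of mixed Hodge structure, and Bl\'azquez-Sanz--Casale--Freitag--Nagloo \cite{BCFN} treated flat principal bundles. These results are qualitative.

The closest quantitative result is due to Binyamini--Daw \cite{BD}. They show that the weakly optimal subvarieties $Z$ of a subvariety $Y$ of a pure Shimura variety have degree polynomial in $\deg Y$. Related effective results are in \cite{DJK,PiSc,BU}. The bound of \cite{BD} concerns $Z$ itself. The degree of $Z^{\biZar}$ depends on the integral structure of the monodromy, which the differential equations do not record. To our knowledge, the bound of Theorem~\ref{ThmClosure} has not appeared before, even for curves in $\A_g$.

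The exponent has to grow with $g$: we show that $\kappa\ge g-1$ (Remark~\ref{RmkSharp}). We do not determine its optimal value, and we do not claim that $c$ is computable. The bound on $F$ extends to mixed Shimura varieties of Kuga type whose pure part is of abelian type (Remark~\ref{RmkAbelian}). One may hope for it for all integral variations of mixed Hodge structure. We do not prove this, because our argument needs an algebraic moduli space containing the isogenous families.

\subsection*{A polynomial finiteness result \`a la Bogomolov}
Put $\delta_{\mathrm{ws}}(Z)=\dim Z^{\biZar}-\dim Z$. Following Habegger--Pila \cite{HP}, an irreducible closed $Z\subseteq Y$ is \emph{weakly optimal} in $Y$ if $\delta_{\mathrm{ws}}(Z')>\delta_{\mathrm{ws}}(Z)$ for all irreducible closed $Z'$ with $Z\subsetneq Z'\subseteq Y$. Gao \cite[Theorem~8.2]{Gao20} showed that the varieties $Z^{\biZar}$ then come from finitely many groups. We bound their number and their degrees.

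\begin{thm}\label{ThmBog}
Let $Y\subseteq\fA_g$ be an irreducible closed subvariety of degree at most $d$, and let $Z$ be weakly optimal in $Y$. Then $Z$ and $Z^{\biZar}$ have degree at most $cd^\kappa$. Moreover $Z^{\biZar}=\bu(N(\R)^+x)$, where $N$ belongs to a set of at most $cd^\kappa$ subgroups of $P$ which depends only on $d$.
\end{thm}

\subsection*{Outline of the paper}
Notation and known facts are collected in \S\ref{SecUniv}. In \S\ref{SecRed} we reduce Theorem~\ref{ThmMain} to Theorem~\ref{ThmClosure}, by following the differential argument of \cite{Ax72,BCFN} while keeping track of degrees.

In \S\ref{SecCount} we count the integral conjugates of the monodromy of a curve. This is a polynomial version, within one isogeny class, of the finiteness theorems of Faltings and Deligne \cite{Fal,Del87}. The conjugates are algebraic leaves of a foliation on a variety whose dimension does not depend on $d$, so B\'ezout's theorem applies. The Wronskians that detect such leaves are the extactic polynomials of \cite{Per}, and the use of B\'ezout's theorem on differential equations is in the spirit of Buium \cite{Bui}.

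In \S\ref{SecPure} we turn this count into a bound for the denominators of the monodromy invariants. The pigeonhole argument is modelled on those of Tate and Zarhin \cite{Tate,Zar}, and its conclusion is a geometric analogue of the Masser--W\"ustholz estimates \cite{MW}. The unipotent radical is treated in \S\ref{SecUnip}. In \S\ref{SecEnd} we pass from denominators to degrees by reduction theory and o-minimality; compare \cite{BGST}. Theorem~\ref{ThmBog} is proved in \S\ref{SecBog}.

\section{Universal abelian variety}\label{SecUniv}

\subsection{Fibre powers}
Let $n\ge1$ and $m\ge0$. Let $\Lambda=\Z^{2n}$, with its standard symplectic form $\psi$, and let $V=\Lambda\otimes\Q$. The group $P=V^m\rtimes\Sp(V)$ acts on $\cX=V_\R^m\times\mathfrak H_n$ through its real points by
\[
(v,h)(v',\tau)=(v+hv',h\tau).
\]
Put $\Gamma_P=\Lambda^m\rtimes\Gamma(3)$ and $M=M_{n,m}=\Gamma_P\backslash\cX$. Then $M_{n,0}=\A_n$ is the moduli space of principally polarized abelian varieties with level $3$, and $M_{n,m}$ is the $m$-th fibre power of its universal family.

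Changing the polarization type or the level replaces $M_{g,1}$ by a quotient of $\cX$ by a commensurable group. The resulting finite \'etale correspondence multiplies degrees by bounded factors, and so does a change of embedding. We therefore assume $\fA_g=M_{g,1}$.

The action of $P$ on $V\oplus\Q^m$ defines a local system on $M$, the homology of the universal $1$-motive. Let $\cH$ be its algebraic de Rham bundle, with its regular singular connection and its Hodge subbundle. The local monodromies at infinity are unipotent because $\Gamma(3)$ is neat. The variety $\cX^\vee$ is the $P(\C)$-orbit of the Hodge subspaces in $(V\oplus\Q^m)_\C$. An isomorphism from a fibre of $\cH$ to another fibre, or to $(V\oplus\Q^m)_\C$, is called \emph{admissible} if it respects the part of weight $-1$, the form $\psi$, and the trivialization of the quotient.

\subsection{Monodromy and bi-algebraic closures}
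Let $S$ be a smooth connected variety and $f\colon S\to M$ a morphism. Choose a lift $\tilde f\colon\tilde S\to\cX$, with monodromy $\rho\colon\pi_1(S)\to\Gamma_P$. Let $N$ be the Zariski closure of the image of $\rho$. It is connected, by neatness. Let $H\subseteq\Sp(V)$ be the image of $N$, and let $\Gamma\subseteq H(\Q)$ be the image of $\pi_1(S)$.

\begin{fact}[{\cite[\S4.2]{Del71}, \cite[\S5]{And}, \cite[Theorem~8.1]{Gao17}}]\label{FactMon}
The group $H$ is semisimple. Let $x\in\tilde f(\tilde S)$. The homomorphism from the Deligne torus defined by $x$ normalizes $N$. The orbit $\tilde F=N(\R)^+x$ is closed and contains $\tilde f(\tilde S)$, and $\bu(\tilde F)=f(S)^{\biZar}$.
\end{fact}

Suppose $m=1$, and put $W=N\cap V$. It is a sub-Hodge structure, so $V=W\oplus W^\perp$. Since $H$ is semisimple, there is $v_0\in V$, unique modulo $W+V^H$, such that
\begin{equation}\label{EqN}
N=\{(w+v_0-hv_0,\,h): w\in W,\ h\in H\}.
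\end{equation}
Write $x=(v,\tau)$. The weight cocharacter of $x$ acts on $V_\R$ by homotheties centred at $v$, and it normalizes $N$. Hence $v-v_0\in W_\R+V^H_\R$. So there is $v_1\in V_\R^H$ with
\begin{equation}\label{EqF}
\tilde F=(v_0+v_1+W_\R)\times H(\R)^+\tau .
\end{equation}

We will also use that, over $\R$ or $\overline\Q$, a given linear algebraic group has only finitely many conjugacy classes of connected semisimple subgroups \cite{Ric}.

\subsection{Conventions on degrees}
Fix $d\ge1$. A quantity is \emph{bounded} if it is bounded in terms of $g$, the embeddings of all auxiliary varieties being fixed once and for all. It is \emph{small} if it is at most $cd^\kappa$ with $c$ and $\kappa$ bounded. The integers $n$ and $m$ will always be bounded. A constructible subset of a projective space of bounded dimension is \emph{small} if it is a Boolean combination of a small number of hypersurfaces of small degree.

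We use the following consequences of B\'ezout's inequality and of effective quantifier elimination \cite{Hei}.
\begin{itemize}
\item A closed set is small if and only if its degree is small. Any collection of polynomials of small degree defines a small set.
\item Smallness is preserved by a bounded number of Boolean operations, products, projections, Zariski closures and passages to an irreducible component.
\item An irreducible variety of degree $e$ is cut out by polynomials of degree at most $e$, whose differentials define the tangent space at each smooth point. Hence the smooth locus of a small variety and its tangent bundle are small.
\end{itemize}

A \emph{small curve over $M$} is a smooth irreducible curve $C$ of small degree, locally closed in $\mathbb P^r\times M$ with $r$ bounded. We write $f\colon C\to M$ for the projection. Removing points from $C$ does not change the image of $\rho$. If $S\subseteq\mathbb P^r\times M$ is smooth, irreducible, small and of positive dimension, then a general linear section of dimension one is a small curve $C$. By the Lefschetz theorem \cite{GM}, $\pi_1(C)\to\pi_1(S)$ is onto.

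\section{Reduction to the bi-algebraic closure}\label{SecRed}

In this section $M=\fA_g$.

\begin{prop}\label{PropRed}
Let $\sB$ and $\sZ$ be as in Theorem~\ref{ThmMain}. There is a small irreducible closed $\sB'\subseteq\sB$ containing $\sZ$ such that
\[
\dim\sB'-\dim\sZ\ge\dim\pr(\sB')^{\biZar}.
\]
\end{prop}

\begin{lemma}\label{LemLie}
Let $Q\subseteq P(\C)$ be a connected complex Lie subgroup, with Lie algebra $\fq$ and Zariski closure $\overline Q$. Let $N\subseteq\overline Q$ be a connected algebraic subgroup without nontrivial characters, with Lie algebra $\fn$. If $\fs$ is the Lie algebra of an algebraic subgroup of $P_\C$, then $\dim\fq/(\fq\cap\fs)\ge\dim\fn/(\fn\cap\fs)$.
\end{lemma}

\begin{proof}
We may assume $\fs\subseteq\Lie\overline Q$. By Chevalley's theorem, $\mathfrak d=[\fq,\fq]$ is the Lie algebra of the derived group of $\overline Q$. The abelianization of $\overline Q$ is the product of a vector group and a torus. Write $\mathfrak a\oplus\mathfrak t$ for its Lie algebra. The image of $\fs$ is algebraic, so it has the form $\mathfrak a'\oplus\mathfrak t'$. The algebra $\fq$ maps onto $\mathfrak a$ by Zariski density, and the image of $\fn$ lies in $\mathfrak a$. Hence
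\[
\dim(\fq+\fs)\ge\dim\mathfrak d+\dim\mathfrak a+\dim\mathfrak t'\ge\dim(\fn+\fs).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropRed}]
Let $\cP\to M$ be the algebraic bundle of admissible frames of $\cH$. Analytically,
\[
\cP=\Gamma_P\backslash(\cX\times P(\C)),\qquad\gamma(x,a)=(\gamma x,a\gamma^{-1}).
\]
The map $q\colon\cP\to\cX^\vee\times M$, $(x,a)\mapsto(ax,\bu(x))$, is algebraic. So is the connection form $\omega=da\cdot a^{-1}$. Choose a nonempty connected open subset $\mathscr U$ of the smooth locus of $\sZ$ which embeds in $\cP$ by $(x,\bu(x))\mapsto(x,1)$.

\step{I} Let $S\subseteq q^{-1}(\sB)$ be a small irreducible closed subvariety containing $\mathscr U$. To begin with, we take a component of $q^{-1}(\sB)$. Let $S^\circ$ be the open set of smooth points where $\omega|_{TS}$ has maximal rank. If $\mathscr U\cap S^\circ=\emptyset$, replace $S$ by a component of $S\setminus S^\circ$ containing $\mathscr U$.

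Otherwise consider the Gauss map $\sigma\mapsto\omega(T_\sigma S)$ from $S^\circ$ to a Grassmannian of $\Lie P_\C$. Its graph is small. By the constant rank theorem, $a$ locally maps $S^\circ$ submersively onto a submanifold of $P(\C)$. So the Gauss map locally depends only on $a$, and it is constant on the connected set $\mathscr U\cap S^\circ$. If it is not constant on $S^\circ$, replace $S$ by a component, containing $\mathscr U$, of the closure of that fibre.

Each replacement lowers $\dim S$. So we arrive at a small $S$ such that $\mathscr U$ meets $S^\circ$ and $\omega(T_\sigma S)=\fq$ is independent of $\sigma\in S^\circ$.

\step{II} The Maurer--Cartan equation, restricted to $S^\circ$, shows that $\fq$ is a Lie subalgebra. Let $Q$ be the corresponding connected Lie subgroup. Take $\sigma_0=(x_0,1)\in\mathscr U\cap S^\circ$ as base point. On the universal cover of $S^\circ$ we have $da\cdot a^{-1}\in\fq$, so $a$ takes its values in $Q$. A loop $\alpha$ changes $a$ to $a\rho(\alpha)^{-1}$. Hence the monodromy of $S^\circ\to M$ lies in $Q$, and its Zariski closure $N$ lies in $\overline Q$.

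\step{III} Let $\sB'$ be the closure of $q(S)$. It is small. It contains $\mathscr U$, hence $\sZ$. Since $\omega$ vanishes on $\mathscr U$, we have $\dim S\ge\dim\fq+\dim\sZ$. Let $\fs$ be the Lie algebra of the stabilizer of $x_0\in\cX^\vee$. The form $\omega$ embeds the kernel of $dq$ on $T_{\sigma_0}S$ in $\fq\cap\fs$. By Lemma~\ref{LemLie},
\[
\dim\sB'-\dim\sZ\ge\dim\fq/(\fq\cap\fs)\ge\dim N(\C)x_0 .
\]
By Fact~\ref{FactMon}, the last term is at least $\dim\pr(\sB')^{\biZar}$.
\end{proof}

\section{Integral conjugates of the monodromy}\label{SecCount}

Let $C$ be a small curve over $M=M_{n,m}$, with $\tilde f,\rho,N,H,\Gamma$ as in \S\ref{SecUniv}. For $a\in P(\C)$ put $\rho_a=a\rho a^{-1}$. We call $\rho_a$ \emph{integral} if it takes its values in $P(\Z)$. Let $Z_N$ be the centralizer of $N$ in $P$.

\begin{prop}\label{PropCount}
\begin{enumerate}
\item[(i)] The integral $\rho_a$ with $a\in P(\Q)$ form a small number of $P(\Z)$-conjugacy classes.
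\item[(ii)] The group $\{v\in V:\gamma v-v\in\Lambda\text{ for all }\gamma\in\Gamma\}/(\Lambda+V^H)$ has small order.
\end{enumerate}
\end{prop}

Part (ii) concerns torsion sections. For uniform bounds on torsion over function fields see \cite{LY}; here we need polynomial dependence, and we prove it directly.

\subsection{A foliation}
Let $\cI$ be the variety of triples $(s,z,\iota)$, where $s\in C$, $z\in M$, and $\iota\colon\cH_{f(s)}\to\cH_z$ is an admissible isomorphism respecting the Hodge subspaces. It has the Galois covering
\[
\tilde\cI=\{(\tilde s,a)\in\tilde C\times P(\C):a\tilde f(\tilde s)\in\cX\},\qquad z=\bu(a\tilde f(\tilde s)).
\]
The group $\pi_1(C)\times\Gamma_P$ of this covering acts by
\begin{equation}\label{EqDeck}
(\alpha,\gamma)(\tilde s,a)=(\alpha\tilde s,\gamma a\rho(\alpha)^{-1}).
\end{equation}
Requiring $\iota$ to be horizontal defines a nonsingular algebraic foliation of $\cI$ by curves. In $\tilde\cI$ it is given by $da=0$.

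\begin{lemma}\label{LemDeg}
Let $a\in P(\R)$ be such that $\rho_a$ is integral. Assume that $a\in P(\Q)$ or that $m=0$. Then the image of $\tilde C\times\{a\}$ in $\cI$ is an algebraic curve whose degree is small, uniformly in $a$. It is thus a small curve over $M$, whose monodromy group has finite index in the image of $\rho_a$.
\end{lemma}

\begin{proof}
On a covering $C'\to C$ of bounded degree, $\rho_a$ takes its values in $\Gamma_P$. So $a\tilde f$ descends to a holomorphic map $f'\colon C'\to M$. Its projection to $\A_n$ is algebraic by Borel's theorem \cite{Bor}. The element $a$ defines a flat filtered isomorphism $\iota\colon f^*\cH\to f'^*\cH$ on $C'$, which extends to Deligne's canonical extensions \cite{Del70}. Hence the extended Hodge bundles of the two abelian schemes $A$ and $A'$ have the same degree on the completion of $C'$. The determinant of the Hodge bundle is ample on the Baily--Borel compactification. So the projection of $f'$ to $\A_n$ has small degree.

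Suppose $m>0$ and $a=(v,h)\in P(\Q)$. Choose an integer $k\ge1$ such that $kv$ and $kh$ are integral. Then $kh$ defines an isogeny $\varphi\colon A\to A'$ which multiplies the polarization by $k^2$. The sections $\xi_i$ and $\xi_i'$ given by $f$ and $f'$ satisfy $k\xi_i'=\varphi(\xi_i)$. Therefore $\xi'_i$ is algebraic and has the same N\'eron--Tate height as $\xi_i$.

By the Silverman--Tate inequality \cite[Theorem~A]{Sil} over a function field, the N\'eron--Tate height and the Weil height of a section differ by at most a bounded multiple of the height of the base point, up to a bounded term. So, over a map of small degree to $\A_n$, a section has small degree if and only if its N\'eron--Tate height is small. Hence $f'$ has small degree.

Finally, fix a projective compactification $\overline M$ with normal crossings boundary, and let $\overline\cH$ be the canonical extension. Its formation commutes with pullback, by unipotence. So $(f,f',\iota)$ maps the completion of $C'$ to the fixed vector bundle $\mathcal Hom(\pr_1^*\overline\cH,\pr_2^*\overline\cH)$ on $\overline M\times\overline M$. In the projective completion of this bundle, the curve misses the divisor at infinity. Its degree is therefore at most a bounded multiple of the degree of $(f,f')$.
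\end{proof}

\begin{lemma}\label{LemK}
After removing finitely many points from $C$, there is a small closed subset $\cK\subseteq\cI$ with the following properties.
\begin{enumerate}
\item[(i)] It contains all the curves of Lemma~\ref{LemDeg}.
\item[(ii)] On each irreducible analytic component of its preimage in $\tilde\cI$, the coordinate $a$ stays in a single coset $a_0Z_N(\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrink $C$ so that minors of the Jacobian matrix of its equations give a nowhere vanishing vector field of small degree. The variety $\cI$ is pulled back by $f$ from a fixed variety over $M$ with a fixed algebraic connection. So $\cI$ is covered by a bounded number of affine charts, on each of which the foliation is generated by a nowhere vanishing polynomial vector field $\partial$ of small degree. Work in one chart. Let $e\ge 1$ be a small integer bounding the degrees of the curves of Lemma~\ref{LemDeg} in this chart, and put $k=2e$.

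Restrict the polynomials of degree at most $k$ to a germ of leaf. If the germ lies on a curve of degree at most $e$, the restrictions span a space of dimension at most $ke+1$. If the germ is not algebraic, two coordinates are algebraically independent on it, and the dimension is at least $(k+1)(k+2)/2>ke+1$.

The dimension is at most $ke+1$ exactly when all Wronskians, with respect to $\partial$, of $ke+2$ monomials of degree at most $k$ vanish on the germ. These Wronskians have small degree, so their common zero set $T$ is small. Let $T_\infty$ be the set of points whose germ of leaf lies in $T$. It contains the curves of Lemma~\ref{LemDeg}, and all its leaves are algebraic.

The set $T_\infty$ is closed and small. To see this, keep each component $T'$ of $T$ which is invariant under $\partial$. For any other component, choose a polynomial $\phi$ of degree at most $\deg T'$ which vanishes on $T'$ and such that $\partial\phi$ does not. Every germ of leaf in $T'$ lies in $T'\cap\{\partial\phi=0\}$, which is small and of lower dimension. Replace $T'$ by this set and repeat. After a bounded number of rounds we obtain $T_\infty$.

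Let $\cK$ be the union, over the charts, of the closures of the sets $T_\infty$. It remains to prove (ii). An algebraic leaf is finite \'etale over a dense open subset of $C$. So if the leaf of $(\tilde s,a)$ is algebraic, \eqref{EqDeck} shows that $\rho_a$ maps a subgroup $\pi'\subseteq\pi_1(C)$ of finite index into $\Gamma_P$. There are only countably many pairs $(\pi',\rho_a|_{\pi'})$. Each pair determines $a$ modulo $Z_N(\C)$, because $\rho(\pi')$ is Zariski dense in the connected group $N$. So $a$ lies in a countable union of cosets on a dense open subset of the preimage of $\cK$. Baire's theorem and irreducibility give (ii).
\end{proof}

\subsection{Proof of Proposition~\ref{PropCount}}
Fix $\tilde s\in\tilde C$, with image $s$. The fibre of $\cI$ over $s$ is $\Gamma_P\backslash\{a:a\tilde f(\tilde s)\in\cX\}$. The fibre $\cK_s$ has a small number of irreducible components, and it contains the class of every $a\in P(\Q)$ with $\rho_a$ integral. Suppose that the classes of $a$ and $a'$ lie on the same component. The group $\Gamma_P$ permutes the components of its preimage transitively. So $a'\in\Gamma_PaZ_N(\C)$ by Lemma~\ref{LemK}, and $\rho_a$ and $\rho_{a'}$ are conjugate under $\Gamma_P$. This proves (i).

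For (ii), replace $f$ by its projection to $\A_n$ followed by the zero section, so that $m=1$. For $v\in V$, the conjugate $\rho_v$ is integral exactly when $\gamma v-v\in\Lambda$ for all $\gamma\in\Gamma$. In the fibre of $\cI$ over $s$, require that $z$ and $f(s)$ have the same image in $\A_n$ and that $\iota$ be the identity in weight $-1$. This defines a small subvariety, which analytically is $\Lambda\backslash V_\C$. Apply the previous argument to its intersection with $\cK_s$. Two vectors $v,v'$ on the same component satisfy $v'-v\in\Lambda+V^H_\C$, hence $v'-v\in\Lambda+V^H$. \qed

\medskip
A lattice is \emph{self-dual} if the symplectic form is unimodular on it. Each self-dual lattice in $V$ has the form $a^{-1}\Lambda$ with $a\in\Sp(V)(\Q)$. So part (i) with $m=0$ gives the following.

\begin{cor}\label{CorLattices}
The self-dual $\Gamma$-stable lattices in $V$ form a small number of orbits under the centralizer of $\Gamma$ in $\Sp(V)(\Q)$.
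\end{cor}

\section{The semisimple part of the monodromy}\label{SecPure}

In this section $C$ is a small curve over $\A_n$. Our goal is the following bound.

\begin{thm}\label{ThmProj}
Let $k$ be bounded, and let $\pi_k$ be the $H$-equivariant projector of $V^{\otimes k}$ onto $(V^{\otimes k})^H$. Then $\pi_k$ has small denominator with respect to $\Lambda^{\otimes k}$.
\end{thm}

Let $\dagger$ be the adjoint involution of $\psi$, and let $E\subseteq\End(V)$ be the commutant of $\Gamma$. It is stable under $\dagger$. By Fact~\ref{FactMon} it is a sub-Hodge structure at each point of $\tilde f(\tilde C)$. We call $C$ \emph{rigid} if $E$ has type $(0,0)$ at one such point. In that case $\dagger$ agrees on $E$ with the adjoint for the Hodge metric, so $\tr(xy^\dagger)$ is positive definite on $E$.

\subsection{Passing to a rigid curve}

\begin{prop}\label{PropRigid}
There is a rigid small curve over $\A_{3n}$ whose algebraic monodromy group $H^+\subseteq\Sp(V^3)$ contains the diagonal copy of $H$ as a normal subgroup.
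\end{prop}

\begin{proof}
Compose $f$ with $A\mapsto A^3$, and apply \S\ref{SecCount} to the resulting curve over $\A_{3n}$. Let $U$ be the identity component of the centralizer of $H$ in $\Sp(V^3)$.

\step{I} We have $\rho_a=\rho$ for $a\in U(\R)^+$. So the connected real analytic manifold $\tilde C\times U(\R)^+$ maps into $\cK$, and hence into one irreducible component $K$ of $\cK$. Let $\tilde K$ be the connected component of the manifold $\tilde\cI\cap(\tilde C\times U(\C))$ which contains $\tilde C\times U(\R)^+$. This subset is a set of uniqueness for holomorphic functions on $\tilde K$. So $\tilde K$ maps into $K$. By Lemma~\ref{LemK}(ii), $\tilde K$ is an irreducible component of the preimage of $K$.

The monodromy group $\Gamma^+$ of the map $z\colon K^{\mathrm{sm}}\to\A_{3n}$ is therefore the projection to $\Gamma_P$ of the stabilizer of $\tilde K$. By \eqref{EqDeck}, this stabilizer contains every $(\alpha,\rho(\alpha))$, and each of its elements $(\alpha,\gamma)$ satisfies $\gamma\rho(\alpha)^{-1}\in U(\C)$. Hence
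\[
\Gamma\subseteq\Gamma^+\subseteq U(\C)\Gamma .
\]
So $H$ is normal in the Zariski closure $H^+$ of $\Gamma^+$. Choose a small curve in $K^{\mathrm{sm}}$ with monodromy group $\Gamma^+$. It remains to show that it is rigid.

\step{II} Fix $\tau\in\tilde f(\tilde C)$, and take Hodge types at $\tau$. By Fact~\ref{FactMon} we have $U(\R)^+\tau\subseteq H^+(\R)^+\tau$. Comparing tangent spaces, we see that $\Lie H^+_\C$ contains the parts of types $(-1,1)$ and $(1,-1)$ of $\Lie U_\C$.

Let $e_{ij}$ be the matrix units of $M_3$. For $i\neq j$ and $x\in E_\C$ of type $(-1,1)$ or $(1,-1)$, it follows that
\[
X_{ij}(x)=e_{ij}x-e_{ji}x^\dagger\in\Lie H^+_\C .
\]
If $i,j,l$ are distinct, then $X_{il}(x)X_{lj}(x')=e_{ij}xx'$.

The commutant of $H^+$ is a sub-Hodge structure of $M_3(E)$. Let $w=(w_{ij})$ be an element of type $(-1,1)$ in its complexification. Let $x\in E^{-1,1}$, and let $x^*\in E^{1,-1}$ be its adjoint for the Hodge metric. Then $w$ commutes with $e_{ij}xx^*$ for $i\ne j$. Comparing entries in position $(i,l)$ gives
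\[
xx^*w_{jl}=\delta_{jl}\,w_{ii}xx^* .
\]
The right side is zero, because $w_{ii}x$ has type $(-2,2)$. Taking $x=w_{jl}$ gives $xx^*x=0$, hence $x=0$. Thus $w=0$, and the commutant has type $(0,0)$ at $\tau$. This property is invariant under $H^+(\R)^+$, so the new curve is rigid.
\end{proof}

\subsection{Discriminants}
For a semisimple unital subalgebra $B\subseteq\End(V)$, put $O_B=B\cap\End(\Lambda)$. Let $\delta(B)$ be the absolute value of the discriminant of the form $\tr(xy)$ on $O_B$.

\begin{lemma}\label{LemCasimir}
Let $B'$ be the commutant of $B$, and put $D=(2n)!\,\delta(B)^2$. Then $\delta(B')\le D^{4n^2}$. If $x\in\End(V)$ is orthogonal to $B'$ for the trace form, then $Dx$ is a sum of elements $b[b',x]$ with $b,b'\in O_B$.
\end{lemma}

\begin{proof}
Let $(b_i)$ be a basis of $O_B$, with dual basis $b_i^*\in\delta(B)^{-1}O_B$. Put $\zeta=\sum b_ib_i^*$. Over $\overline\Q$, consider a simple factor $M_r$ of $B$ whose simple module has multiplicity $r'$ in $V$. On this factor $\zeta$ is the scalar $r/r'$. Hence $(2n)!\,\zeta^{-1}$ pairs integrally with $O_B$, and so it lies in $\delta(B)^{-1}O_B$. The orthogonal projection onto $B'$ is given by the Casimir formula
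\[
\varpi(x)=\zeta^{-1}\sum b_ixb_i^*,\qquad\text{whence}\qquad x-\varpi(x)=\zeta^{-1}\sum b_i[b_i^*,x].
\]
This gives the second assertion. Since $\End(\Lambda)$ is unimodular, the lattice dual to $O_{B'}$ is $\varpi(\End\Lambda)$. It lies in $D^{-1}O_{B'}$, which gives the first assertion.
\end{proof}

Let $\Xi$ be the root lattice $E_8$. It is positive definite and unimodular, and it is a sum of four hyperbolic planes over every $\Z_p$. Thus
\[
\hat\Xi=\Xi\otimes\hat\Z=\Xi_+\oplus\Xi_-,
\]
where $\Xi_\pm$ are totally isotropic, with dual bases $(e_i)$ and $(e_i')$. For a lattice $L$ in a rational symplectic space $V$, with dual $L^\vee$, define a lattice $L^\sharp\subseteq V\otimes\Xi$ by
\begin{equation}\label{EqSharp}
\hat{L^\sharp}=(\hat L\otimes\Xi_+)\oplus(\hat{L^\vee}\otimes\Xi_-).
\end{equation}
It is self-dual. If $L$ is $\Gamma$-stable, then so is $L^\sharp$, and $\hat L$ is a direct summand of $\hat{L^\sharp}$ as a $\Gamma$-module. This is a form of Zarhin's trick.

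The next proposition is purely algebraic. It applies to any self-dual symplectic lattice $\Lambda$ of bounded rank $2n$ and any subgroup $\Gamma\subseteq\Sp(\Lambda)$ with commutant $E$.

\begin{prop}\label{PropPigeon}
Assume that $\tr(xy^\dagger)$ is positive definite on $E$. Assume that the self-dual $\Gamma$-stable lattices in $V\otimes\Xi$ form a small number $h$ of orbits under
\[
G=\{w\in E\otimes\End(\Xi_\Q):w^\dagger w=1\}.
\]
Then $\delta(E)$ is small.
\end{prop}

\begin{proof}
Put $\|x\|^2=\tr(xx^\dagger)$ on $E$. Let $E'\subseteq E$ be a unital subalgebra generated by a $\dagger$-stable set of elements of $O_E$ of small norm. It is semisimple, by positivity. It is spanned by products of at most $4n^2$ generators, so $\delta(E')$ is small.

We claim that if $E'\neq E$, then $O_E\setminus E'$ contains an element of small norm. Starting from $E'=\Q$ and applying the claim at most $4n^2$ times proves the proposition.

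\step{I} Let $B$ be the commutant of $E'$ in $\End(V)$. Its own commutant is $E'$. By Lemma~\ref{LemCasimir}, $D=(2n)!\,\delta(B)^2$ is small. Let $c_0$ bound the orders of the finite subgroups of $\mathrm{GL}_{16n}(\Z)$. Choose a small prime $p>\max(D,c_0h+1)$. Choose a primitive element $x\in O_E$ orthogonal to $E'$, of any size. Then $x^\dagger$ is also orthogonal to $E'$.

Put $L_0=\Lambda\otimes\Xi$, and define an endomorphism $y$ of $L_0\otimes\Z_p$ by
\[
y(\lambda\otimes\xi)=(e_2,\xi)\,x\lambda\otimes e_1-(e_1,\xi)\,x^\dagger\lambda\otimes e_2 .
\]
It commutes with $\Gamma$. It satisfies $y^\dagger=-y$ and $y^2=0$, and it is not divisible by $p$. So $u_k=1+(k/p)y$ is symplectic. For $1\le k\le p-1$, let $L_k$ be the lattice which equals $u_kL_0$ at $p$ and $L_0$ elsewhere. The $L_k$ are distinct, self-dual and $\Gamma$-stable, and $pL_0\subseteq L_k\subseteq p^{-1}L_0$.

\step{II} We show that the lattice $O_BL_k$ is independent of $k$. It is enough to work at $p$. For $b\in O_B$ and $l\in L_0$ we have
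\[
(k/p)[b,y]\,l=bu_kl-u_kbl\in O_BL_k .
\]
Taking $l=\lambda\otimes e_2'$ gives $p^{-1}[b,x]\lambda\otimes e_1\in O_BL_k$. Since $p\nmid D$, Lemma~\ref{LemCasimir} gives $p^{-1}x\lambda\otimes e_1\in O_BL_k$. In the same way $p^{-1}x^\dagger\lambda\otimes e_2\in O_BL_k$. Hence $p^{-1}yL_0\subseteq O_BL_k$, and therefore
\[
O_BL_k=L_0+p^{-1}O_B\,yL_0 .
\]

\step{III} Some $G$-orbit contains more than $c_0$ of the $L_k$. Fix one of them, $L_j$. Then more than $c_0$ elements $w\in G$ send $L_j$ to some $L_k$. Those which lie in $E'\otimes\End(\Xi_\Q)$ commute with $B$, so they stabilize $O_BL_j$ by Step~II. The stabilizer of this lattice in $G$ is finite, because the group of real solutions of $w^\dagger w=1$ is compact. So it has order at most $c_0$.

Hence some $w\notin E'\otimes\End(\Xi_\Q)$ sends $L_j$ to some $L_k$. Then $p^2wL_0\subseteq L_0$. In a fixed basis of $\Xi$, the entries of $p^2w$ lie in $O_E$. Their norms are at most a bounded multiple of $p^2$, since $w^\dagger w=1$. One of them is not in $E'$. This proves the claim.
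\end{proof}

\begin{cor}\label{CorOrder}
Let $C$ be rigid, and let $R\subseteq\End(\Lambda)$ be the ring generated by $\Gamma$. Then the discriminant of the trace form of $V$ on $R$ is small.
\end{cor}

\begin{proof}
The left module $R_\Q$ is a direct summand of $\End(V)\simeq V^{2n}$. Choose a $\Gamma$-stable lattice $L=R\oplus L'$ in $V^{2n}$. We apply Proposition~\ref{PropPigeon} to $L^\sharp$. Positivity follows from rigidity. The bound on the number of orbits is Corollary~\ref{CorLattices} for the composite of $f$ with the fixed morphism $A\mapsto A^{2n}\otimes\Xi\otimes\Xi$. So $O=\End_\Gamma(L^\sharp)$ has small discriminant.

Let $e\in\hat O$ be a projector onto the direct summand $\hat R$. Then $e\hat Oe=\hat R^{\mathrm{op}}$ is an orthogonal direct summand of $\hat O$ for the trace form, on which this form is the regular trace form. So the discriminant of $R$ for the regular trace is small. On each simple factor of $R_{\overline\Q}$, the regular trace and the trace of $V$ are bounded positive multiples of the matrix trace. So the two discriminants have bounded ratio.
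\end{proof}

\subsection{Proof of Theorem~\ref{ThmProj}}
The projector for $V^{\otimes k}$ is a block of the projector for $(V^3)^{\otimes k}$. By Proposition~\ref{PropRigid}, we may therefore assume that $H$ is normal in the Zariski closure $H^+$ of the monodromy group $\Gamma^+$ of a rigid small curve. Let $R$ be the ring generated by $\Gamma^+$, and let $\delta$ be its discriminant. It is small by Corollary~\ref{CorOrder}.

The projector $\pi_k$ is a linear combination of elements $h^{\otimes k}$ with $h\in H(\Q)$. So it lies in $R_\Q^{\otimes k}$. It commutes with $H^+$ by normality. Hence
\[
\Phi(h_1,\dots,h_k)=\tr\bigl(\pi_k\circ(h_1\otimes\dots\otimes h_k)\bigr)
\]
is a regular function on $(H^+)^k$, invariant under simultaneous conjugation.

Vinberg \cite{Vin} proved that $G^k/\!\!/G\to\mathrm{GL}(V)^k/\!\!/\mathrm{GL}(V)$ is finite for every reductive $G\subseteq\mathrm{GL}(V)$. By \cite{Pro}, it follows that $\Phi$ is integral over the $\overline\Q$-algebra generated by the traces of words in the $h_i$. There are only finitely many pairs $(H,H^+)$ up to conjugacy over $\overline\Q$. Clearing denominators in the finitely many integral equations, we find a bounded integer $c_1\ge1$ such that $c_1\Phi$ is an algebraic integer whenever all these traces are integers.

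Thus $c_1\Phi$ takes values in $\Z$ on $(\Gamma^+)^k$. This says that $c_1\pi_k$ lies in the lattice dual to $R^{\otimes k}$. So $c_1\delta^k\pi_k\in R^{\otimes k}\subseteq\End(\Lambda^{\otimes k})$. \qed

\section{The unipotent part of the monodromy}\label{SecUnip}

Now let $C$ be a small curve over $\fA_g=M_{g,1}$. It defines an abelian scheme $A\to C$ with a section $\xi$. Let $W$ and $v_0$ be as in \eqref{EqN}, and let $\pi_W$ be the projector onto $W$ along $W^\perp$.

\begin{prop}\label{PropUnip}
The projector $\pi_W$ has small denominator, and $v_0$ can be chosen with small denominator.
\end{prop}

\begin{proof}
Put $\Lambda_W=\Lambda\cap W$ and $L=\pi_W\Lambda\oplus(1-\pi_W)\Lambda$. Since $\Lambda$ is self-dual, $\pi_W\Lambda$ is the dual $\Lambda_W^\vee$ of $\Lambda_W$ in $W$, and $L^\vee=\Lambda_W\oplus(\Lambda\cap W^\perp)$. Write $\rho(\alpha)=(b(\alpha),\gamma_\alpha)$.

\step{I} Choose $a\in\Sp(V\otimes\Xi)(\Q)$ with $aL^\sharp=\Lambda\otimes\Xi$. Lemma~\ref{LemDeg}, applied to $A\otimes\Xi$ and $a$, gives a small curve whose monodromy is that of a subgroup of finite index of $\Gamma$ acting on $L^\sharp$. Apply Proposition~\ref{PropCount}(ii) to this curve. As $\hat L$ is a direct summand of $\hat{L^\sharp}$, we find that
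\[
\{v\in V:\gamma v-v\in L\text{ for all }\gamma\in\Gamma\}/(L+V^H)
\]
has small order $\mu$.

Take $v_0\in W^\perp$. Then $v_0-\gamma_\alpha v_0=(1-\pi_W)b(\alpha)\in L$. So $\mu v_0\in L+V^H\subseteq\Lambda+W+V^H$. After changing $v_0$ by an element of $W+V^H$, we have $\mu v_0\in\Lambda$.

\step{II} The section $\mu\xi$ has small N\'eron--Tate height, so it defines a small curve, as in the proof of Lemma~\ref{LemDeg}. Translate its lift by $-\mu v_0\in\Lambda$. Its cocycle becomes
\[
b'(\alpha)=\mu\,(b(\alpha)-v_0+\gamma_\alpha v_0)\in\Lambda_W,
\]
and its algebraic monodromy group becomes $W\rtimes H$.

Let $\epsilon_1,\dots,\epsilon_8$ be a basis of $\Xi$. The abelian scheme $A\otimes\Xi$, with the sections $\mu\xi\otimes\epsilon_i$, defines a small curve over $M_{8g,8}$. Call its monodromy $\rho'$. The Zariski closure of its image contains the translations $(w\otimes\epsilon_i)_i$ for $w\in W$. So the linear part of any element centralizing $\rho'$ is the identity on $W\otimes\Xi$.

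Each self-dual $\Gamma$-stable lattice $L'\supseteq\Lambda_W\otimes\Xi$ gives an integral conjugate $\rho'_a$, where $a$ is symplectic and $aL'=\Lambda\otimes\Xi$. If two such lattices give $P(\Z)$-conjugate representations, then the linear part of an element of the centralizer carries one to the other. So they have the same intersection with $W\otimes\Xi$. By Proposition~\ref{PropCount}(i), there is only a small number of possible intersections.

\step{III} For $j\in\Z$, let $\Xi_+^{(j)}\subseteq\hat\Xi$ be spanned by
\[
e_1+je_2',\quad e_2-je_1',\quad e_3,\quad e_4 .
\]
It is a totally isotropic complement of $\Xi_-$. Using it in place of $\Xi_+$ in \eqref{EqSharp} gives a self-dual $\Gamma$-stable lattice containing $\Lambda_W\otimes\Xi$. Put $\mathfrak D=\Lambda_W^\vee/\Lambda_W$. Modulo $\Lambda_W\otimes\Xi$, the intersection of this lattice with $W\otimes\Xi$ is the subgroup $\mathfrak D\otimes\Xi_+^{(j)}$ of $\mathfrak D\otimes\Xi$. It determines $j$ modulo the exponent of $\mathfrak D$. By Step~II this exponent is small. It is the denominator of $\pi_W$.
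\end{proof}

\section{End of proof}\label{SecEnd}

Let $\mathfrak S\subseteq\mathfrak H_g$ be Siegel's fundamental domain, and put $\mathfrak F=[0,1]^{2g}\times\mathfrak S$. Then $P(\Z)\mathfrak F=\cX$. For each $\gamma\in P(\Z)$, the restriction of $\bu$ to $\gamma\mathfrak F$ is definable in $\R_{\mathrm{an},\exp}$, by Peterzil--Starchenko \cite{PeSt}; see \cite[\S4.1]{Gao20}. We write $J_\tau\in\Sp(V_\R)$ for the Weil operator of $\tau$.

\begin{lemma}\label{LemSiegel}
Let $k$ be bounded and let $\tau_1,\tau_2\in\mathfrak S$. Let $t\in\End(\Lambda^{\otimes k})$ satisfy $tJ_{\tau_1}=J_{\tau_2}t$. Let $\|t\|$ be its Hilbert--Schmidt norm for the Hodge metric of $\tau_1$ on the source and that of $\tau_2$ on the target. Then the matrix entries of $t$ are $O(\|t\|^2)$, with a bounded implied constant.
\end{lemma}

\begin{proof}
The group $\Sp(V)\times\Sp(V)$ acts on $\End(V^{\otimes k})$, and the matrix units are weight vectors for its diagonal torus. By reduction theory,
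\[
(\tau_1,\tau_2)=\nu a\cdot(iI_g,iI_g).
\]
Here $\nu$ lies in a fixed compact subset of a maximal unipotent subgroup, and $a$ is positive diagonal, with $\alpha(a)\gg1$ for the corresponding positive roots $\alpha$. Order the weights by these roots.

Put $t'=\nu^{-1}t$ and $s=a^{-1}t'$. The Euclidean norm of $s$ is $\|t\|$. The element $s$ is fixed by the Weil operator of $(iI_g,iI_g)$, which exchanges the weight spaces of $\chi$ and $-\chi$.

Fix a weight $\chi$. For every weight $\chi'\le-\chi$ we have $\chi'(a)\ll\chi(a)^{-1}$, so $|t'_{\chi'}|\ll\|t\|/\chi(a)$. Since $\nu$ is bounded and triangular, the same estimate holds for the integral components $t_{\chi'}$ with $\chi'\le-\chi$. If $\chi(a)$ exceeds a suitable bounded multiple of $\|t\|$, all these components vanish. Then $s_{-\chi}=0$, so $s_\chi=0$ and $t'_\chi=0$. Otherwise $|t'_\chi|\le\chi(a)\|t\|\ll\|t\|^2$. In both cases $|t'_\chi|\ll\|t\|^2$, and we conclude from $t=\nu t'$.
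\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmClosure}]
We may assume $\dim Y>0$. Choose a small curve in $Y^{\mathrm{sm}}$ with the same monodromy group. By Fact~\ref{FactMon}, $F=Y^{\biZar}$ is the image of the set $\tilde F$ of \eqref{EqF}.

The semisimple group $H$ is the pointwise stabilizer in $\Sp(V)$ of its invariants in $T=\bigoplus_{k\le k_0}V^{\otimes k}$ for some $k_0$. We can take $k_0$ bounded, by the finiteness of the set of conjugacy classes. Let $\pi=\bigoplus\pi_k$ be the projector onto $T^H$. By Theorem~\ref{ThmProj} and Proposition~\ref{PropUnip}, the elements $\pi$, $\pi_W$ and $v_0$ have a small common denominator $D$.

\step{I} We show that only a small number of the translates $\gamma\tilde F$, with $\gamma\in P(\Z)$, meet $\mathfrak F$. Translating $\tilde F$ and its data by $P(\Z)$ does not change $D$. So assume that $\tilde F$ contains a point $(v,\tau_1)\in\mathfrak F$. Let $\gamma=(\lambda,\gamma_0)$ be such that $\gamma\tilde F$ contains a point of $\mathfrak F$, lying over $\tau_2$. Then $\tau_2=\gamma_0h\tau_1$ with $h\in H(\R)^+$.

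Since $J_{\tau_1}$ normalizes $H$, the projector $\pi$ commutes with it and is orthogonal for the Hodge metric of $\tau_1$. So $\gamma_0\pi=\gamma_0h\pi$ intertwines $J_{\tau_1}$ with $J_{\tau_2}$ and has bounded norm. By Lemma~\ref{LemSiegel}, the integral matrix $D\gamma_0\pi$ has small entries. This matrix determines the coset $\gamma_0H(\Z)$. So there is only a small number of cosets.

Fix such a coset. It determines $\gamma_0W$ and $\gamma_0v_1$, and it leaves a bounded number of possibilities for $\gamma_0H(\R)^+\tau_1$. The projector $\pi'=1-\gamma_0\pi_W\gamma_0^{-1}$ commutes with $J_{\tau_2}$ and is orthogonal for the Hodge metric of $\tau_2$. So it has small entries, by Lemma~\ref{LemSiegel}. The affine space
\[
\lambda+\gamma_0v_0+\gamma_0v_1+\gamma_0W_\R
\]
is determined by $\pi'(\lambda+\gamma_0v_0)\in D^{-2}\Lambda$. As the affine space meets the unit cube, this vector lies in $\pi'([0,1]^{2g})-\pi'\gamma_0v_1$, a set of small diameter. So there is only a small number of possibilities for $\gamma\tilde F$.

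\step{II} The degree of $F$ is the cardinality of the finite set $F\cap\Pi$, for a general linear space $\Pi$ of complementary dimension. Let $\gamma_1,\dots,\gamma_r$ represent $\Gamma_P\backslash P(\Z)$. Each point of $F\cap\Pi$ lifts to one of the discrete sets
\[
\bu^{-1}(\Pi)\cap\gamma_i\mathfrak F\cap\gamma\tilde F,\qquad\gamma\in\Gamma_P .
\]
By Step~I, only a small number of these sets are distinct and nonempty.

Products of an affine subspace of $V_\R$ with an orbit of a connected semisimple subgroup of $\Sp(V_\R)$ form finitely many semi-algebraic families. So the discrete sets above belong to a definable family which depends only on $g$. By o-minimality their cardinalities are bounded. Hence $\deg F$ is small.

\step{III} Keep the normalization $(v,\tau_1)\in\tilde F\cap\mathfrak F$. Step~I with $\gamma=1$ shows that $D\pi$ and $D\pi_W$ have small entries. We may replace $v_0$ by
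\[
(1-\pi_W)(1-\pi_1)v_0=(1-\pi_W)(1-\pi_1)v,
\]
where $\pi_1$ is the projector onto $V^H$. This vector has small size and small denominator. The triple $(\pi,\pi_W,v_0)$ determines $N$, by \eqref{EqN}. So $N$ lies in a set of small cardinality which depends only on $d$. Conjugating the members of this set by $\gamma_1,\dots,\gamma_r$ removes the normalization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Take $\sB'$ from Proposition~\ref{PropRed}. The closure of $\pr(\sB')$ is irreducible and of small degree. Apply Theorem~\ref{ThmClosure} to it.
\end{proof}

\begin{rmk}\label{RmkSharp}
For $g\ge2$ we must have $\kappa\ge g-1$ in Theorems~\ref{ThmMain} and~\ref{ThmClosure}. Fix a fibre $A_0^g$ of $\fA_g$, with $A_0$ an elliptic curve. Fix an irreducible curve $C\subseteq A_0^{g-1}$ through the origin which generates $A_0^{g-1}$. For an integer $t\ge2$, let $Y_t$ be the image of $C$ under
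\[
(x_1,\dots,x_{g-1})\mapsto(tx_1,\ tx_2-x_1,\ \dots,\ tx_{g-1}-x_{g-2},\ -x_{g-1}).
\]
Then $\deg Y_t\ll t^2$. The closure $Y_t^{\biZar}$ is the abelian subvariety $B_t=\{\sum t^{i-1}y_i=0\}$, which has degree $\gg t^{2(g-1)}$.

For Theorem~\ref{ThmMain}, take $\sB=\Lie B_t\times Y_t$, and let $\sZ$ be a branch of the graph over $Y_t$. Then $\deg\sB\ll t^2$. Any $F$ as in the theorem contains $B_t$ and has dimension at most $g-1$, so $F=B_t$.

The variety $\sB=\Lie B_t\times A_0^g$ has bounded degree and contains the graph over $B_t$. So one cannot require $F=\pr(\sZ)^{\biZar}$ in Theorem~\ref{ThmMain}.
\end{rmk}

\begin{rmk}\label{RmkAbelian}
Let $M$ be a connected mixed Shimura variety of Kuga type whose pure part is of abelian type. By Pink's reduction lemma (see \cite[\S2.4]{Gao20}) and the definition of abelian type, a finite covering of $M$ has a finite morphism to some $\fA_{g}$. This morphism is induced by an algebraic embedding of the uniformizing spaces, and its image is bi-algebraic. Push $\sB$ and $\sZ$ forward, apply Theorem~\ref{ThmMain}, and take a component of the preimage of $F$. This gives a bi-algebraic subvariety of $M$ containing the projection of $\sZ$. Its dimension is at most $\dim\sB-\dim\sZ$, and its degree is polynomially bounded in $\deg\sB$.
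\end{rmk}

\section{Application to a finiteness result \textit{\`a la Bogomolov}}\label{SecBog}

\begin{proof}[Proof of Theorem~\ref{ThmBog}]
Put $F_0=Z^{\biZar}$. Let $\tilde Z$ be a component of $\bu^{-1}(Z)$, contained in a component $\tilde F_0$ of $\bu^{-1}(F_0)$. The Zariski closure $F_0^\vee$ of $\tilde F_0$ in $\cX^\vee$ has dimension $\dim F_0$. It is an orbit closure of a group of the form \eqref{EqN}. Over $\C$ these groups lie in finitely many algebraic families, so $\deg F_0^\vee$ is bounded.

Apply Theorem~\ref{ThmMain} to $\sB=F_0^\vee\times Y$ and to the graph $\sZ$ of $\bu|_{\tilde Z}$. Let $Z'$ be the closure of $\pr(\sB')$. It is irreducible and of small degree, and $Z\subseteq Z'\subseteq Y$. Since $\sB'\subseteq F_0^\vee\times Z'$, we get
\[
\dim (Z')^{\biZar}\le\dim\sB'-\dim Z\le\dim F_0+\dim Z'-\dim Z .
\]
That is, $\delta_{\mathrm{ws}}(Z')\le\delta_{\mathrm{ws}}(Z)$. Weak optimality forces $Z'=Z$. So $Z$ has small degree, and Theorem~\ref{ThmClosure} applied to $Z$ gives the remaining assertions.
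\end{proof}

\end{document}
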